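\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\d{\,\mathrm{d}}
\def\e{\mathrm{e}}
\def\nab{\nabla}
\def\om{\omega}
\def\Om{\Omega}
\def\Omb{\overline{\Omega}}
\def\Up{\Upsilon}
\def\vep{\varepsilon}
\def\pa{\partial}
\def\G{\mathbf{G}}
\def\H{\mathbf{H}}
\def\T{\mathbf{T}}
\def\U{\mathbf{U}}
\def\V{\mathbf{V}}
\def\Q{\mathbf{Q}}
\def\a{\mathbf{a}}
\def\b{\mathbf{b}}
\def\n{\mathbf{n}}
\def\q{\mathbf{q}}
\def\u{\mathbf{u}}
\def\v{\mathbf{v}}
\def\w{\mathbf{w}}
\def\C{\mathcal{C}}
\def\O{\mathcal{O}}
\def\P{\mathcal{P}}
\def\Reg{\mathcal{R}}
\def\Gexp{\mathbf{G}\textnormal{-exp}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\tr}{tr}
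\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Strict Comparison for Generated Jacobian Equations]{Strict Comparison and a Weak Harnack Inequality for Generated Jacobian Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that distinct weak solutions to the second boundary value problem for a generated Jacobian equation never meet, in any dimension and for any target measure, when Loeper's maximum principle holds and the source is a continuous, positive density on a suitably convex domain.
For H\"older densities, the smallest gap between two solutions controls their $W^{1,1}$-distance linearly.
\end{abstract}
\maketitle

\section{Introduction}

This paper asks whether a solution to the second boundary value problem (SBVP) for a generated Jacobian equation (GJE) is determined by one point of its graph.
A generating function $\G=\G(x,y,v)$ assigns to a function $\u$ a map $\T_\u$, through the system
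\[
\G(x,\T_\u(x),v)=\u(x)\qquad\text{and}\qquad D_x\G(x,\T_\u(x),v)=\nab\u(x).
\]
Given a probability density $f$ on a domain $\Om$ and a probability measure $\nu$, the SBVP asks for a $\G$-convex function $\u$ such that
\begin{equation}\label{eqn: SBVP}
(\T_\u)_\#f=\nu.
\end{equation}
If $\nu$ has a density $g$, this is the weak form of $|\det\nab\T_\u|=f/g(\T_\u)$.
The framework is due to Trudinger \cite{T}.
It includes optimal transport, near-field reflector design \cite{KO,KW}, and matching with non-quasilinear utilities \cite{NS,GK}.

In optimal transport, $\G=-c(x,y)-v$, and any two solutions differ by a constant.
A general GJE has no such symmetry.
One can still construct a solution through a prescribed point \cite{KW,T}, but Karakhanyan and Wang \cite{KW} showed that different points may lead to solutions of different regularity.
Extending a theorem of De Philippis and Figalli \cite{DF}, Jhaveri \cite{J} proved that, for smooth data, each of these solutions is smooth away from a closed null set.
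His theorem does not say how the solutions are placed relative to one another.

For regular solutions, this was settled by Rankin \cite{R1}.
He proved that two $C^{1,1}$ solutions that meet in $\Om$ coincide, and he treated boundary contact for $C^2(\Omb)$ solutions and convex targets.
This is a key step in the global regularity theory \cite{R2}.
For weak solutions, Awanou and Tsogtgerel \cite{AT} showed that the gradients agree at contact points where both exist.
When $\nu$ is finitely supported, the problem is finite dimensional (see \cite{KO,GMT}).

The obstacle to going further is the degeneracy of the linearized operator.
Partial regularity does not remove it, as the contact point may be singular.
The Harnack inequality of Caffarelli and Guti\'errez \cite{CG} needs a doubling-type condition on the Monge--Amp\`ere measure.
Here we prove a strict comparison principle, at every point of $\Omb$, that needs no information on $\nu$.

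\subsection{Structure of $\G$}\label{sec: structure}

We follow the notation of \cite{GK,J}.
Let $n\ge2$, let $X,Y\subset\R^n$ be open, and let $\G\in C^3(X\times Y\times\R)$ satisfy
\[
D_v\G<0.\tag{G-Mono}
\]
On an open set $\mathfrak g=\{(x,y,v):v\in V_{x,y}\}$, where each $V_{x,y}$ is an interval, we assume that
\[
(y,v)\mapsto(\G(x,y,v),D_x\G(x,y,v))\text{ is injective for each }x\tag{G-Twist}
\]
and
\[
\det\bigg(D_{xy}\G-D_{xv}\G\otimes\frac{D_y\G}{D_v\G}\bigg)\ne0.\tag{G-Nondeg}
\]
The dual $\H$ is defined by $\G(x,y,\H(x,y,u))=u$, and $\mathfrak h:=\{(x,y,\G(x,y,v)):(x,y,v)\in\mathfrak g\}$.
By these conditions, $(x,y,v)\mapsto(x,\G,D_x\G)$ is a $C^2$ diffeomorphism from $\mathfrak g$ onto an open set $\O$.
We write its inverse as $(x,u,p)\mapsto(x,\Gexp_{x,u}(p),\V_x(u,p))$.

Fix a bounded, connected Lipschitz domain $\Om$ with $\Omb\subset X$, a compact set $\Up\subset Y$, and continuous functions $u_-\le u_+$ on $\Omb$.
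Set
\[
\Reg:=\{(x,u):x\in\Omb,\ u_-(x)\le u\le u_+(x)\}.
\]
We assume throughout that $(x,y,u)\in\mathfrak h$ whenever $(x,u)\in\Reg$ and $y\in\Up$.
We call $\u:\Omb\to\R$ \emph{$\G$-convex} if its graph lies in $\Reg$ and it is touched from below on $\Omb$, at each point, by some $\G(\cdot,y,v)$ with $y\in\Up$.
Then $\T_\u:=\Gexp_{x,\u}(\nab\u)$ is defined almost everywhere.
A \emph{solution} is a $\G$-convex function satisfying \eqref{eqn: SBVP}.

Our main results use two more conditions, both familiar from the regularity theory \cite{T,GK,R2}.
They refer to an open set $\Up'$ with $\Up\subset\Up'\subset Y$ and $(x,y,u)\in\mathfrak h$ for all $(x,u)\in\Reg$ and $y\in\Up'$.
\begin{itemize}
\item[(G-Loeper)] For all $(x,u)\in\Reg$, the set $\{D_x\G(x,y,\H(x,y,u)):y\in\Up'\}$ is convex.
For every $x'\in\Om$, the function $p\mapsto\G(x',\Gexp_{x,u}(p),\V_x(u,p))$ is quasiconvex on this set.
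\item[(G-Dom)] For all $(x,u)\in\Reg$ and $y\in\Up'$, with $v=\H(x,y,u)$, the map $\Q_{y,v}:=-(D_y\G/D_v\G)(\cdot,y,v)$ is injective with invertible differential on $\Omb$, and $\Q_{y,v}(\Om)$ is convex.
\end{itemize}
The first is Loeper's maximum principle \cite{L}, the synthetic form of the weak Ma--Trudinger--Wang condition.
The second is the usual convexity of the source.
Neither constrains $\Up$, which can be any compact subset of $\Up'$.

\subsection{Statement of Main Results}

Throughout, $f$ is a continuous, positive probability density on $\Omb$, and
\[
\om(r):=\sup\{|f(x)-f(x')|:|x-x'|\le r\}.
\]
Constants may depend on $\G$, $\Om$, $\Up$, $u_\pm$, and $f$.
They never depend on the target measure or on the solutions.

\begin{theorem}\label{thm: main}
Assume \textnormal{(G-Loeper)} and \textnormal{(G-Dom)}.
Let $\nu$ be any probability measure on $\Up$, and let $\u_0$ and $\u_1$ be distinct solutions to \eqref{eqn: SBVP}.
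Then $\u_0(x)\ne\u_1(x)$ for every $x\in\Omb$.
Moreover, for every $\theta\in(0,1)$,
\begin{equation}\label{eqn: harnack}
\|\u_1-\u_0\|_{W^{1,1}(\Om)}+\|\T_{\u_1}-\T_{\u_0}\|_{L^1(\Om)}\le C_\theta\Big(\min_{\Omb}|\u_1-\u_0|\Big)^\theta.
\end{equation}
If, in addition,
\begin{equation}\label{eqn: dini}
\int_0^1\om(r)^2\,\frac{\mathrm dr}r<\infty,
\end{equation}
for instance, if $f$ is H\"older continuous, then \eqref{eqn: harnack} holds with $\theta=1$.
\end{theorem}

So at most one solution passes through any point of $\Reg$, including those above $\pa\Om$.
Under \eqref{eqn: dini}, that solution and its transport map depend on the height of the point in a Lipschitz way, in the norms of \eqref{eqn: harnack}.
Since $\nu$ is arbitrary, the maps in question may be discontinuous on dense sets.

One of the estimates behind Theorem~\ref{thm: main} also controls changes in the target.
Let $W_1$ denote the $1$-Wasserstein distance.

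\begin{theorem}\label{thm: stability}
Assume \textnormal{(G-Loeper)} and \textnormal{(G-Dom)}.
Let $\u_0$ and $\u_1$ be $\G$-convex, and set $\nu_i:=(\T_{\u_i})_\#f$.
Then
\begin{equation}\label{eqn: stability}
\|\u_1-\u_0\|_{W^{1,1}(\Om)}+\|\T_{\u_1}-\T_{\u_0}\|_{L^1(\Om)}\le C\bigg(W_1(\nu_0,\nu_1)^{1/2}+\bigg|\int_\Om(\u_1-\u_0)\d x\bigg|\bigg).
\end{equation}
\end{theorem}

For solutions with equal means, this bounds the $L^2$-distance of the maps by $CW_1^{1/4}$.
That is the sharp rate found by M\'erigot \cite{Me} for the quadratic cost, improving on \cite{DM}.

We use (G-Loeper) and (G-Dom) only to construct one auxiliary function, which we call a barrier.
A barrier can exist when Loeper's principle fails, as in the following case of the near-field reflector problem.
A source at the origin of $\R^{n+1}$ shines through $\Om\subset\mathbb S^n$ onto the reflector $\{x/\u(x)\}$, which must illuminate a part of the plane $\Pi:=\{y\cdot\e=d\}$.
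Here $|\e|=1$ and $d>0$.
The generating function, which describes the ellipsoids with foci $0$ and $y$, is
\begin{equation}\label{eqn: reflector}
\G(x,y,v)=\frac{2(L-x\cdot y)}{L^2-|y|^2}\qquad\text{with}\qquad L=|y|+\exp v.
\end{equation}

\begin{theorem}\label{thm: reflector}
Let $\G$ be as in \eqref{eqn: reflector}, let $\Om$ be a spherical cap with $\Omb\subset\{x\cdot\e>0\}$, and let $\Up\subset\Pi$ be compact.
Suppose that $0<u_-\le u_+<x\cdot\e/d$; that is, $\Pi$ separates the source from the reflectors.
Then \textnormal{(G-Loeper)} fails, but the conclusions of Theorems~\ref{thm: main} and~\ref{thm: stability} hold.
\end{theorem}

We make no claim for data that admit no barrier.
We also do not know whether the $W^{1,1}$-norm in \eqref{eqn: harnack} can be replaced by the $L^\infty$-norm with the same exponents.

To prove these theorems, we join two solutions by interpolating linearly between their $\G$-transforms, as Delalande and M\'erigot \cite{DM} do for the quadratic cost.
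The result is semiconvex jointly in $x$ and the interpolation parameter $t$.
This alone forces its normalized $t$-derivative to satisfy a first-order inequality of Burgers type, \eqref{eqn: burgers} below.
The drift in this inequality is the $p$-gradient of $-D_v\G$.
Reparametrizing $v$ changes the drift but not the solutions, and a barrier lets us give its divergence a sign.
Moser's iteration \cite{Mo} can then be run with respect to Lebesgue measure, whatever $\nu$ is.
Barriers of a similar kind appear in the second derivative estimates of Trudinger and Wang \cite{TW}, and our construction of one from (G-Loeper) adapts ideas of Jiang and Trudinger \cite{JT1,JT2}.

\subsection{Organization}
Section~\ref{sec: prelim} defines barriers and collects basic facts.
In Section~\ref{sec: proof}, we construct barriers and reduce the main results to two theorems that assume only the existence of one.
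Those theorems are proved in Sections~\ref{sec: stability} and~\ref{sec: lower}.

\section{Preliminaries}\label{sec: prelim}

\subsection{$\G$-convexity}\label{sec: Gconvex}

Let $\u$ be $\G$-convex.
The pairs $(y,v)$ defining its supports lie in a fixed compact set, so $\u$ is uniformly Lipschitz.
Its \emph{$\G$-transform} is
\[
\v(y):=\max_{x\in\Omb}\H(x,y,\u(x))\qquad\text{for }y\in\Up.
\]
Since $\H$ is $C^1$ near the compact set $\{(x,y,u):(x,u)\in\Reg,\ y\in\Up\}$, the function $\v$ is uniformly bounded and Lipschitz.
By (G-Mono), $\G(\cdot,y,\v(y))\le\u$, and every support $\G(\cdot,y,v)$ of $\u$ has $v=\v(y)$.
Hence
\[
\u(x)=\max_{y\in\Up}\G(x,y,\v(y))\qquad\forall x\in\Omb.
\]
If $\u$ is differentiable at $x\in\Om$, then by (G-Twist) the only maximizer is $\T_\u(x)$.

\subsection{Barriers}

Define the compact set
\[
\P:=\big\{(x,u,p):(x,u)\in\Reg,\ p\in\co\{D_x\G(x,y,\H(x,y,u)):y\in\Up\}\big\},
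\]
where $\co$ is the convex hull.
For a function $\Theta=\Theta(y,v)$, set
\[
\Theta^\sharp(x,u,p):=\Theta(\Gexp_{x,u}(p),\V_x(u,p)).
\]
Let $\n$ be the outer unit normal to $\pa\Om$, defined almost everywhere.
We say that \emph{a barrier exists} if $\P\subset\O$ and there are $\Theta\in C^2(Y\times\R)$ and $c>0$ such that
\begin{equation}\label{eqn: barrier}
D^2_p\Theta^\sharp>0\ \text{ on }\P\qquad\text{and}\qquad D_p\Theta^\sharp\cdot\n\le-c\ \text{ on }\P\text{ above almost every }x\in\pa\Om.
\end{equation}
Only the values of $\Theta$ near the compact set
\[
\mathcal F:=\{(\Gexp_{x,u}(p),\V_x(u,p)):(x,u,p)\in\P\}
\]
matter, so we may take $\Theta$ to have compact support.

On $\O$, define
\[
K(x,u,p):=-D_v\G(x,\Gexp_{x,u}(p),\V_x(u,p))\qquad\text{and}\qquad\ell:=\log K.
\]
Let $\P_\delta$ be the set of $(x,u',p')$ such that $|u-u'|+|p-p'|\le\delta$ for some $(x,u,p)\in\P$.

\begin{lemma}\label{lem: gauge}
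Suppose that a barrier exists.
There is a $C^2$ change of the variable $v$, depending on $y$, that preserves $\G$-convex functions and their transport maps and after which the following holds.
For some $\delta>0$, we have $\P_\delta\subset\O$, $K\in C^2(\O)$,
\begin{equation}\label{eqn: gauge}
\ell_{pp}\ge\Id\ \text{ on }\P_\delta,\qquad\text{and}\qquad\ell_p\cdot\n\le0\ \text{ on }\P_\delta\text{ above almost every }x\in\pa\Om.
\end{equation}
\end{lemma}

\begin{proof}
Set $Z(y,v):=\int_0^v\exp(-\lambda\Theta(y,s))\d s$.
Each $Z(y,\cdot)$ is an increasing diffeomorphism of $\R$.
Define $\tilde\G\in C^2$ by $\tilde\G(x,y,Z(y,v)):=\G(x,y,v)$.
The functions of $x$ generated by $\tilde\G$ and $\G$ for a given $y$ are the same.
So $\mathfrak h$, $\O$, $\P$, $\Gexp$, and the class of $\G$-convex functions do not change.
On the other hand, $\ell$ is replaced by $\ell+\lambda\Theta^\sharp\in C^2(\O)$.
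Choose $\lambda$ large and then $\delta$ small.
\end{proof}

\subsection{Functions of Bounded Variation}

Write $|DF|$ for the total variation of $F$ in $\Om$.
It is lower semicontinuous under $L^1$ convergence.
Since $\Om$ is connected and Lipschitz, the Poincar\'e inequality and the Sobolev inequality
\begin{equation}\label{eqn: sobolev}
\|F\|_{L^{n/(n-1)}(\Om)}\le C\big(|DF|+\|F\|_{L^1(\Om)}\big)
\end{equation}
hold in $BV(\Om)$ (see \cite{EG}).
For $F\ge0$, $A\ge0$, and $\gamma>0$, they give
\begin{equation}\label{eqn: poincare}
\int_\Om F\le C_\gamma(|DF|+A)\qquad\text{if }|\{F\le A\}|\ge\gamma,
\end{equation}
and, by H\"older's inequality,
\begin{equation}\label{eqn: absorb}
\int_\Om F\le A|\Om|+C|\{F>A\}|^{1/n}\bigg(|DF|+\int_\Om F\bigg).
\end{equation}

\section{Proofs of Theorems~\ref{thm: main}, \ref{thm: stability}, and~\ref{thm: reflector}}\label{sec: proof}

\begin{proposition}\label{prop: barrier}
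If \textnormal{(G-Loeper)} and \textnormal{(G-Dom)} hold, then a barrier exists.
\end{proposition}

\begin{proof}
By (G-Loeper), the fiber of $\P$ above $(x,u)$ lies in the open, convex set $\{D_x\G(x,y,\H(x,y,u)):y\in\Up'\}$.
In particular, $\P\subset\O$.
Fix a closed ball $B\subset\Om$ with center $x_c$, and set
\[
\Theta_0(y,v):=\max_{x'\in B}\bigg\{\G(x',y,v)-\frac{|x'-x_c|^2}{2r}\bigg\}.
\]
Let $r$ be small and $(y,v)$ be near $\mathcal F$.
The function in braces is then uniformly concave, and its maximum point $x'=x'(y,v)$ is interior.
By the implicit function theorem, $\Theta_0$ is $C^2$ near $\mathcal F$.

\smallskip
\emph{-- Step 1: Convexity.}
Fix $(x,u,p)\in\P$ and $\xi\ne0$.
Let $(y_s,v_s):=(\Gexp_{x,u}(p+s\xi),\V_x(u,p+s\xi))$ and $\varphi(x',s):=\G(x',y_s,v_s)$.
At $s=0$ and $x'=x'(y_0,v_0)$,
\[
D_p\Theta_0^\sharp\cdot\xi=\varphi_s\qquad\text{and}\qquad D_p^2\Theta_0^\sharp\,\xi\cdot\xi=\varphi_{ss}+(r^{-1}\Id-\varphi_{x'x'})^{-1}\varphi_{sx'}\cdot\varphi_{sx'}.
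\]
Suppose that $\varphi_s=0$.
Then $\varphi_{ss}\ge0$, since $\varphi(x',\cdot)$ is quasiconvex.
The pair $(\varphi_s,\varphi_{sx'})$ is the derivative of $(\G,D_x\G)(x',\cdot,\cdot)$ along the non-zero vector $(\dot y_0,\dot v_0)$.
This map has invertible differential because $D\Q_{y_0,v_0}(x')$ is invertible; both statements amount to (G-Nondeg) at $(x',y_0,v_0)$.
So $\varphi_{sx'}\ne0$.

Thus $D_p^2\Theta_0^\sharp\,\xi\cdot\xi>0$ whenever $D_p\Theta_0^\sharp\cdot\xi=0$.
By compactness, $\Theta:=\exp(\mu\Theta_0)$ satisfies $D_p^2\Theta^\sharp>0$ on $\P$ for $\mu$ large.

\smallskip
\emph{-- Step 2: The boundary condition.}
Write $\Q=\Q_{y_0,v_0}$ and $k=-D_v\G(\cdot,y_0,v_0)$.
Differentiating $\G(x,y_s,v_s)=u$ and $D_x\G(x,y_s,v_s)=p+s\xi$ gives
\[
\dot v_0=\Q(x)\cdot\dot y_0\qquad\text{and}\qquad\xi=k(x)D\Q(x)^T\dot y_0.
\]
Hence
\[
D_p\Theta_0^\sharp\cdot\xi=\frac{k(x')}{k(x)}\big(\Q(x')-\Q(x)\big)\cdot D\Q(x)^{-T}\xi.
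\]
Take $x\in\pa\Om$ and $\xi=\n(x)$.
Then $D\Q(x)^{-T}\n$ is an outer normal to the convex set $\Q(\Om)$ at $\Q(x)$.
By compactness of $\mathcal F$, its length and the distance from $\Q(B)$ to $\Q(\pa\Om)$ are bounded below.
So $D_p\Theta_0^\sharp\cdot\n\le-c$, and the same holds for $\Theta$ with another constant.
\end{proof}

\begin{proposition}\label{prop: reflector}
In the setting of Theorem~\ref{thm: reflector}, a barrier exists and \textnormal{(G-Loeper)} fails.
\end{proposition}

\begin{proof}
The hemisphere $\{x\cdot\e>0\}$ is covered by one chart.
Changing coordinates acts linearly on $p$ and does not affect \eqref{eqn: barrier}.
So we regard $p$ as a vector tangent to $\mathbb S^n$ at $x$.
We have $D_L\G=-2|Lx-y|^2/(L^2-|y|^2)^2<0$.
Take $\mathfrak h=\{0<u<x\cdot\e/d\}$, where $\H$ is given by $L=1/u+|x/u-y|$.

Write $\G=\alpha-\beta\cdot x$ with $(\alpha,\beta):=2(L,y)/(L^2-|y|^2)$.
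This change of variables is a diffeomorphism from $\{L>|y|\}$ onto $\{\alpha>|\beta|\}$, and $y=2\beta/(\alpha^2-|\beta|^2)$.
Thus $y\in\Pi$ if and only if $2\beta\cdot\e=d(\alpha^2-|\beta|^2)$.
The equations $\G=u$ and $D_x\G=p$ say that $\beta=(\alpha-u)x-p$.
Then $\alpha^2-|\beta|^2=2\alpha u-u^2-|p|^2$, and the condition $y\in\Pi$ becomes
\[
\alpha=\alpha^\sharp(x,u,p)=\frac{2u\,x\cdot\e+2p\cdot\e-d(u^2+|p|^2)}{2(x\cdot\e-du)}.
\]
So $(y,v)$ is a smooth function of $(x,u,p)$, which proves (G-Twist) and (G-Nondeg).
Also, $\alpha^\sharp$ is uniformly concave in $p$.
The fiber $\{p:2u\alpha^\sharp>u^2+|p|^2\}$ of $\O$ is therefore convex, and $\P\subset\O$.

For $\kappa\in\R$ and $x'\in\mathbb S^n$,
\[
(\kappa\alpha-\beta\cdot x')^\sharp=(\kappa-x\cdot x')\alpha^\sharp+u\,x\cdot x'+p\cdot x'.
\]
With $\kappa=1$ and $x'\ne x$, this is the function in (G-Loeper).
It is uniformly concave in $p$, so it is not quasiconvex on any open set, as $n\ge2$.

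Now write $\Om=\{x\cdot x_c>\kappa_0\}$, and set $\Theta:=\kappa\alpha-\beta\cdot x_c$ with $\kappa<\kappa_0$.
Since $\kappa-x\cdot x_c<0$ on $\Omb$, we have $D^2_p\Theta^\sharp>0$.
On $\pa\Om$,
\[
D_p\Theta^\sharp\cdot\n=(\kappa-\kappa_0)D_p\alpha^\sharp\cdot\n-(1-\kappa_0^2)^{1/2}.
\]
This is uniformly negative on $\P$ if $\kappa$ is close to $\kappa_0$.
\end{proof}

We now deduce the main results from Theorems~\ref{thm: W11} and~\ref{thm: lower} below.
By the two propositions, a barrier exists in each case.
So Theorem~\ref{thm: W11} gives \eqref{eqn: stability}.

Next, let $\u_0$ and $\u_1$ be distinct solutions with the same target.
After relabeling them, $M:=\int_\Om(\u_1-\u_0)_+>0$.
By Theorem~\ref{thm: lower}, $\u_1>\u_0$ on $\Omb$ and $M\le C_\theta\min(\u_1-\u_0)^\theta$, with $\theta=1$ allowed under \eqref{eqn: dini}.
Since $\nu_0=\nu_1$, the right-hand side of \eqref{eqn: stability} equals $CM$, and \eqref{eqn: harnack} follows.
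This proves Theorems~\ref{thm: main}, \ref{thm: stability}, and~\ref{thm: reflector}.\qed

\section{$W^{1,1}$-estimates and Stability}\label{sec: stability}

The goal of this section is the following.

\begin{theorem}\label{thm: W11}
If a barrier exists, then \eqref{eqn: stability} holds for all $\G$-convex functions $\u_0$ and $\u_1$.
\end{theorem}

From now on, we assume that the change of variable in Lemma~\ref{lem: gauge} has been made.
We use only that $\G$ and $K$ are $C^2$ and that \eqref{eqn: gauge} holds.
Let $\v_i$ be the $\G$-transform of $\u_i$, and set
\[
\T_i:=\T_{\u_i},\qquad W:=W_1(\nu_0,\nu_1),\qquad\a:=(\u_1-\u_0)_+,\qquad\b:=(\v_0-\v_1)_+,\qquad\C:=\Om\times(0,1).
\]
For $(x,t)\in X\times\R$, define
\[
\U(x,t):=\max_{y\in\Up}g^y(x,t)\qquad\text{with}\qquad g^y(x,t):=\G(x,y,\v_0(y)-t\b(y)).
\]
The function $\U$ is non-decreasing in $t$.
On $\Omb$, we have $\U(\cdot,0)=\u_0$ and $\U(\cdot,1)=\max\{\u_0,\u_1\}$.
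In particular, the graph of $\U(\cdot,t)$ lies in $\Reg$ for $t\in[0,1]$.
Fix an open set $X'$ with $\Omb\subset X'\Subset X$.
On $X'\times(-1,2)$, the function $\U$ is uniformly Lipschitz, and
\begin{equation}\label{eqn: gt}
c\,\b(y)\le\pa_tg^y\le C\,\b(y).
\end{equation}

\begin{lemma}\label{lem: interpolation}
For each $t\in[0,1]$ and almost every $x\in\Om$, the maximizer $y$ is unique, $\U$ is differentiable at $(x,t)$, and
\[
\q(x,t):=\b(y)=\frac{\pa_t\U}{K(x,\U,\nab\U)}.
\]
For $0\le t<t'\le1$, almost everywhere in $\Om$,
\begin{gather}
\q(\cdot,0)=\b\circ\T_0,\qquad\q(\cdot,1)\le\b\circ\T_1,\label{eqn: ends}\\
\q(\cdot,t)\le C\q(\cdot,t'),\qquad(1-t)\q(\cdot,t)\le C\a,\qquad\text{and}\qquad\a\le C\q(\cdot,1).\label{eqn: monotone}
\end{gather}
Finally, there is a constant $\Lambda$ such that, as measures on $X'\times(-1,2)$,
\begin{equation}\label{eqn: semiconvex}
D^2_{(x,t)}\U\ge-\Lambda\begin{pmatrix}\Id&0\\0&(\pa_t\U)^2\end{pmatrix}.
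\end{equation}
\end{lemma}

Here and below, $\nab$ is the gradient in $x$.

\begin{proof}
If $\U(\cdot,t)$ is differentiable at $x$, then (G-Twist) determines the maximizer.
A maximum over a compact $C^1$ family is differentiable wherever the maximizer is unique.
This proves the first claim and the first half of \eqref{eqn: ends}.

For the second half, note that $\v_0-\b=\min\{\v_0,\v_1\}$.
If $\u_1(x)\ge\u_0(x)$, then $\T_1(x)$ is the maximizer at $(x,1)$.
If $\u_1(x)<\u_0(x)$, then the maximizer is $y=\T_0(x)$.
In that case, $\G(x,y,\v_1(y))<\G(x,y,\v_0(y))$, and so $\q(x,1)=\b(y)=0$.

Using the maximizers at $t$ and $t'$ as competitors, \eqref{eqn: gt} yields
\[
c(t'-t)\q(x,t)\le\U(x,t')-\U(x,t)\le C(t'-t)\q(x,t').
\]
Since $\a=\U(\cdot,1)-\U(\cdot,0)$, this implies \eqref{eqn: monotone}.

Lastly, the second derivative of $g^y$ in the direction $(\xi,\tau)$ is at least $-C(|\xi|^2+\b(y)^2\tau^2)$.
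So $\U$ is semiconvex, and the singular part of its Hessian is non-negative.
At a point where $\U$ is twice differentiable and $y$ is a maximizer, $D^2\U\ge D^2g^y$ and $\pa_t\U\ge c\,\b(y)$.
This gives \eqref{eqn: semiconvex}.
\end{proof}

We now regularize.
Let $U$ and $\rho$ be the mollifications of $\U$ and $(\pa_t\U)^2$ in $(x,t)$ at scale $\vep$.
\emph{The non-bold quantities below depend on $\vep$}, and subscripts on them denote derivatives.
Set
\[
S:=D^2_xU+\Lambda\Id,\qquad m:=\tr S,\qquad\text{and}\qquad\sigma:=U_{tt}+\Lambda\rho.
\]
By Jensen's inequality, $U_t^2\le\rho$.
By \eqref{eqn: semiconvex}, $S\ge0$, $\sigma\ge0$,
\begin{equation}\label{eqn: CS}
\sigma\ge2\xi\cdot\nab U_t-S\xi\cdot\xi\quad\forall\xi\in\R^n,\qquad\text{and}\qquad|\nab U_t|^2\le\sigma m.
\end{equation}
Integrating $m\ge0$ by parts against a cutoff function supported in $X'$, we find that
\begin{equation}\label{eqn: mass}
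\int_\Om m(x,t)\d x\le C\qquad\forall t\in[0,1].
\end{equation}

Next, $(x,U,\nab U)\in\P_\delta$ on $\overline\C$ if $\vep$ is small.
Indeed, fix $(x,t)\in\overline\C$, and let $y$ be a maximizer at a point of differentiability $(x',t')$ within distance $\vep$.
Then $|g^y(x,t')-\U(x,t)|\le C\vep$.
So by (G-Mono), $\nab\U(x',t')$ is within $C\vep$ of $D_x\G(x,y,\H(x,y,\U(x,t)))$.
The claim follows by averaging, because the fibers of $\P$ are convex.

We may therefore evaluate $K$, $\ell$, and their derivatives at $(x,U,\nab U)$, and define
\[
q:=U_t/K\in[0,C].
\]
The gradient of a semiconvex function is continuous at its points of differentiability.
Hence, for \emph{every} $t\in[0,1]$, we have $q\to\q$ and $\rho\to K^2\q^2$ boundedly and almost everywhere in $\Om$ as $\vep\to0$.
In particular, by \eqref{eqn: ends} and Kantorovich--Rubinstein duality,
\begin{equation}\label{eqn: balance}
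\lim_{\vep\to0}\int_\C\pa_t[\Phi(q)]f\le\int_\Up\Phi(\b)\d(\nu_1-\nu_0)\le C\Lip(\Phi)W
\end{equation}
for every non-decreasing Lipschitz function $\Phi$ on $[0,\infty)$.

The next lemma contains the basic differential inequality.
Set $\tau_0:=1+\max_{\P_\delta}|\ell_p|$.

\begin{lemma}\label{lem: burgers}
On $\overline\C$,
\begin{equation}\label{eqn: qt}
Kq_t\ge\sigma-U_t\,\ell_p\cdot\nab U_t-C\rho.
\end{equation}
Moreover, for every $\tau\in[0,\tau_0]$,
\begin{equation}\label{eqn: burgers}
q_t\ge q\,K_p\cdot\nab q+2\tau Kq|\nab q|-\tau^2Kq^2m-C\rho.
\end{equation}
\end{lemma}

\begin{proof}
Differentiating $Kq=U_t$ in $t$ and in $x$ gives
\[
Kq_t=U_{tt}-U_t(\ell_p\cdot\nab U_t+\ell_uU_t)\qquad\text{and}\qquad\nab U_t=K\nab q+U_t(S\ell_p+O(1)).
\]
The first identity implies \eqref{eqn: qt}.
Let $|\zeta|\le\tau_0$, and take $\xi=U_t(\ell_p+\zeta)$ in \eqref{eqn: CS}.
With the second identity, we get
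\[
\begin{split}
Kq_t&\ge U_t(\ell_p+2\zeta)\cdot\nab U_t-U_t^2\,S(\ell_p+\zeta)\cdot(\ell_p+\zeta)-C\rho\\
&\ge KU_t(\ell_p+2\zeta)\cdot\nab q-U_t^2\,S\zeta\cdot\zeta-C\rho.
\end{split}
\]
Divide by $K$, and choose $\zeta=\tau\nab q/|\nab q|$, or $\zeta=0$ where $\nab q=0$.
\end{proof}

The barrier enters only through the following integration by parts.

\begin{lemma}\label{lem: parts}
Let $B$ be $\ell_p$ or $K_p$, and fix $t\in[0,1]$.
For every Lipschitz function $F\ge0$ on $\Omb$ and every $r\in(0,1]$,
\[
-\int_\Om(B\cdot\nab F)f\ge c\int_\Om Fm-\frac Cr\int_\Om F-C\om(r)\int_\Om|\nab F|.
\]
\end{lemma}

\begin{proof}
Since $K_{pp}=K(\ell_{pp}+\ell_p\otimes\ell_p)$ and $K_p=K\ell_p$, in both cases \eqref{eqn: gauge} gives $B_p\ge c\Id$, and $B\cdot\n\le0$ on $\pa\Om$.
Hence
\[
\dv[B(x,U,\nab U)]=\tr(B_pS)+O(1)\ge cm-C.
\]
Let $f_r(x):=\min_{x'\in\Omb}\{f(x')+r^{-1}(\max f)|x-x'|\}$.
Then $\min f\le f_r\le f\le f_r+\om(r)$ and $\Lip(f_r)\le C/r$.
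Replacing $f$ by $f_r$ costs $C\om(r)\int|\nab F|$.
Now integrate by parts; the boundary term is non-negative.
\end{proof}

\begin{proposition}\label{prop: reverse}
We have
\[
\int_\Om|\nab\a|\le C\bigg(\int_\Om\a+W^{1/2}\bigg).
\]
\end{proposition}

\begin{proof}
Let $\eta>0$.
Divide \eqref{eqn: qt} by $K(q+\eta)$, and write $q/(q+\eta)=1-\eta/(q+\eta)$.
By \eqref{eqn: CS} and Young's inequality,
\[
\frac\eta{q+\eta}|\ell_p\cdot\nab U_t|\le\frac\sigma{2K(q+\eta)}+C\eta m.
\]
Thus
\[
\pa_t\log(q+\eta)\ge\frac\sigma{2K(q+\eta)}-\ell_p\cdot\nab U_t-C\eta m-\frac{C\rho}{q+\eta}.
\]
Integrate against $f$, using Lemma~\ref{lem: parts} with $F=U_t$ and \eqref{eqn: mass}:
\[
\int_\C\pa_t[\log(q+\eta)]f\ge c\int_\C\bigg(\frac\sigma{q+\eta}+(q+\eta)m\bigg)-C\om(r)\int_\C|\nab U_t|-\frac Cr\int_\C U_t-C\eta-C\int_\C\frac\rho{q+\eta}.
\]
The first integrand on the right is at least $2|\nab U_t|$, by \eqref{eqn: CS}.
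Fix $r$ so small that it absorbs the second term.
As $\vep\to0$, we have $\int_\C U_t\to\int_\Om\a$, and the limit of $\rho/(q+\eta)$ is at most $C\pa_t\U$.
So \eqref{eqn: balance} yields
\[
\limsup_{\vep\to0}\int_\C|\nab U_t|\le C\bigg(\int_\Om\a+\eta+\frac W\eta\bigg).
\]
The left-hand side bounds $\int_\Om|\nab\a|$, because $\int_0^1U_t\d t\to\a$ uniformly.
Let $\eta\downarrow W^{1/2}$.
\end{proof}

\begin{lemma}\label{lem: log}
Let $\eta>0$ satisfy $\eta^2\ge W$, and set $\w:=\max\{\q,\eta\}$.
There is a $t\in(0,1/2)$ such that
\[
|D\log\w(\cdot,t)|\le C.
\]
\end{lemma}

\begin{proof}
Taking $\tau=\tau_0$ in \eqref{eqn: burgers} gives $q_t\ge cq|\nab q|-Cq^2m-C\rho$.
Set $w:=\max\{q,\eta\}$, and multiply by $q^{-2}\mathbf 1_{\{q>\eta\}}$:
\[
\pa_t(-1/w)\ge c|\nab\log w|-Cm-C\rho/w^2.
\]
Integrate against $f$, and let $\vep\to0$.
By \eqref{eqn: mass}, \eqref{eqn: balance}, lower semicontinuity, and Fatou's lemma,
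\[
\int_0^1|D\log\w(\cdot,t)|\d t\le C(1+W/\eta^2)\le C.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: W11}]
Let $\eta>W^{1/2}+|\int_\Om(\u_1-\u_0)|$.
After relabeling, we may assume that $|\{\a=0\}|\ge|\Om|/2$.
Take $t$ as in Lemma~\ref{lem: log}.
By \eqref{eqn: monotone}, $\q(\cdot,t)=0$ on $\{\a=0\}$.
So \eqref{eqn: poincare} gives $\int_\Om\log_+(\q(\cdot,t)/\eta)\le C$.
Since $\b\circ\T_0\le C\q(\cdot,t)$, it follows that
\[
\int_\Up\log_+(\b/\eta)\d\nu_1\le\int_\Up\log_+(\b/\eta)\d\nu_0+\frac{CW}\eta\le C.
\]
As $\a\le C\,\b\circ\T_1$, we obtain $|\{\a>A\eta\}|\le C/\log A$ for large $A$.

Apply \eqref{eqn: absorb} to $\a$ at the level $A\eta$, together with Proposition~\ref{prop: reverse}, and fix $A$ large.
This gives $\int_\Om\a\le C\eta$.
Then also $\int_\Om(\u_0-\u_1)_+\le\int_\Om\a+\eta\le C\eta$.
Using Proposition~\ref{prop: reverse} for both orderings of the pair, we conclude that $\|\u_1-\u_0\|_{W^{1,1}(\Om)}\le C\eta$.
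Finally, $\Gexp$ is Lipschitz on $\P$, so
\[
|\T_1-\T_0|\le C(|\u_1-\u_0|+|\nab\u_1-\nab\u_0|).\qedhere
\]
\end{proof}

\section{Pointwise Lower Bounds}\label{sec: lower}

We keep the notation of Section~\ref{sec: stability}.
We now assume that $\nu_0=\nu_1=\nu$ and $M:=\int_\Om\a>0$.
The functions $\u_0$ and $\u_1$ are not assumed to be ordered.

\begin{theorem}\label{thm: lower}
If a barrier exists, then for every $\theta\in(0,1)$,
\[
M\le C_\theta\Big(\min_{\Omb}\a\Big)^\theta.
\]
In particular, $\u_1>\u_0$ on $\Omb$.
If \eqref{eqn: dini} holds, then we may take $\theta=1$.
\end{theorem}

For $\eta\in(0,1)$, we again write $w:=\max\{q,\eta\}$ and $\w:=\max\{\q,\eta\}$.
For $s\ge1$, set
\[
r_s:=\tfrac12\sup\{r\in(0,1]:\om(r)\le c_1s^{-1/2}\}>0\qquad\text{and}\qquad A_s:=s^2/r_s,
\]
where $c_1>0$ is a small constant fixed in the next proof.
Note that $A_s$ is increasing in $s$.

\begin{proposition}\label{prop: energy}
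For every $s\ge2$,
\begin{equation}\label{eqn: energy}
\sup_{t\in[0,1]}\int_\Om\w^{-s}(x,t)\d x+\int_0^1|D\w^{-s}(\cdot,t)|\d t\le CA_s\int_\C\w^{-s}.
\end{equation}
The constant $C$ does not depend on $s$ or $\eta$.
\end{proposition}

\begin{proof}
Let $s\ge1$ and $F:=w^{-s}$.
Multiplying \eqref{eqn: burgers} by $sq^{-s-2}\mathbf 1_{\{q>\eta\}}$ gives
\[
-\frac s{s+1}\pa_t(w^{-s-1})\ge-K_p\cdot\nab F+2\tau K|\nab F|-s\tau^2KFm-CsF\frac\rho{w^2}.
\]
Integrate against $f$ over $\Om$, and use Lemma~\ref{lem: parts} with $r=r_s$.
The integral of the right-hand side is at least
\[
(c-Cs\tau^2)\int_\Om Fm+(c\tau-C\om(r_s))\int_\Om|\nab F|-\frac C{r_s}\int_\Om F-Cs\int_\Om F\frac\rho{w^2}.
\]
Choose $\tau=c_2s^{-1/2}$, with $c_2$ so small that the first coefficient is non-negative.
Then fix $c_1$ so that the second is at least $cs^{-1/2}$.
Set $I(t):=\int_\Om\w^{-s-1}(x,t)f\d x$.
Integrating in $t$ and letting $\vep\to0$, we find that for all $0\le t_1<t_2\le1$,
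\begin{equation}\label{eqn: evolution}
I(t_2)+cs^{-1/2}\int_{t_1}^{t_2}|D\w^{-s}(\cdot,t)|\d t\le I(t_1)+E\qquad\text{with}\qquad E:=\frac{Cs}{r_s}\int_\C\w^{-s}.
\end{equation}
The two targets agree, so \eqref{eqn: ends} gives
\[
I(0)=\int_\Up\max\{\b,\eta\}^{-s-1}\d\nu\le I(1).
\]
Taking $t_1=0$ and $t_2=1$ in \eqref{eqn: evolution} now bounds the second term in \eqref{eqn: energy}.

For the first term, observe that for all $t,t'\in[0,1]$,
\[
I(t)\le I(0)+E\le I(1)+E\le I(t')+2E.
\]
Average in $t'$, and use that $\w\le C$ to get $\sup_tI(t)\le CA_s\int_\C\w^{-s-1}$.
Applying this with $s-1$ in place of $s$ completes the proof.
\end{proof}

\begin{lemma}\label{lem: moments}
For every $s\ge2$, we have $\int_\C\q^{-s}\le C_sM^{-s}$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop: reverse}, $\int_\Om|\nab\a|\le CM$.
So \eqref{eqn: absorb}, at the level $M/(2|\Om|)$, shows that $|\{\a>cM\}|\ge c$.
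Since $\a\le C\,\b\circ\T_1$, we get $\nu(\{\b>cM\})\ge c$.
Since $\b\circ\T_0\le C\q(\cdot,t)$, we then get
\[
|\{\q(\cdot,t)>cM\}|\ge c\qquad\forall t\in[0,1].
\]
Take $t$ as in Lemma~\ref{lem: log}.
Then \eqref{eqn: poincare} gives $\int_\Om\log_+(M/\w(\cdot,t))\le C$.
As $\q(\cdot,t)\le C\,\b\circ\T_1$, it follows that
\[
\int_\Up\log_+\frac M{\max\{\b,\eta\}}\d\nu\le C.
\]
This bound no longer involves $t$, and we may let $\eta\to0$ in it.
Using $\b\circ\T_0\le C\q(\cdot,t)$ once more, we deduce that for all large $A$,
\[
|\{\q(\cdot,t)<M/A\}|\le\frac C{\log A}\qquad\forall t\in[0,1].
\]
Now apply \eqref{eqn: absorb} to $\w^{-s}(\cdot,t)$ at the level $(A/M)^s$, integrate in $t$, and use \eqref{eqn: energy}:
\[
\int_\C\w^{-s}\le|\Om|\frac{A^s}{M^s}+\frac{CA_s}{(\log A)^{1/n}}\int_\C\w^{-s}.
\]
Choose $A$ large, depending on $s$, and let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: lower}]
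Almost everywhere in $\Om$,
\begin{equation}\label{eqn: a from q}
\a=\int_0^1\pa_t\U\d t\ge c\int_0^1\q\d t.
\end{equation}

\smallskip
\emph{-- Step 1: Continuous densities.}
By \eqref{eqn: a from q}, Jensen's inequality, and Lemma~\ref{lem: moments}, $\int_\Om\a^{-s}\le C_sM^{-s}$.
Let $\a$ attain its minimum $h\ge0$ at $x_0\in\Omb$.
For $r\in(0,1]$, we have $\a\le h+Cr$ on $\Om\cap B_r(x_0)$, and this set has measure at least $cr^n$.
Therefore
\[
M\le C_s(h+r)r^{-n/s}\qquad\forall r\in(0,1].
\]
Take $s=n/(1-\theta)$.
If $h=0$, letting $r\to0$ contradicts $M>0$.
So $h>0$, and since $h\le C$, the choice $r=\min\{h,1\}$ gives $M\le C_\theta h^\theta$.

\smallskip
\emph{-- Step 2: Square Dini densities.}
Set $\chi:=1+1/n$.
By H\"older's inequality, \eqref{eqn: sobolev}, and \eqref{eqn: energy},
\[
\int_\C\w^{-s\chi}\le\bigg(\sup_t\int_\Om\w^{-s}\bigg)^{1/n}\int_0^1\|\w^{-s}(\cdot,t)\|_{L^{n/(n-1)}(\Om)}\d t\le\bigg(CA_s\int_\C\w^{-s}\bigg)^\chi.
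\]
Iterating along $s_j:=2\chi^j$, we obtain
\[
\|1/\w\|_{L^\infty(\C)}\le\|1/\w\|_{L^2(\C)}\prod_{j\ge0}(CA_{s_j})^{1/s_j}.
\]
If $2r_s<r\le1$, then $\om(r)^2>c_1^2/s$.
Summing a geometric series, we see that
\[
\sum_{j\ge0}\frac1{s_j}\log\frac1{2r_{s_j}}\le\int_0^1\sum_{j\,:\,c_1^2/s_j<\om(r)^2}\frac1{s_j}\,\frac{\mathrm dr}r\le C\int_0^1\om(r)^2\,\frac{\mathrm dr}r.
\]
So the product is finite under \eqref{eqn: dini}.
By Lemma~\ref{lem: moments}, $\w\ge cM$ almost everywhere in $\C$, with $c$ independent of $\eta$.
Hence $\q\ge cM$, and \eqref{eqn: a from q} and continuity give $\a\ge cM$ on $\Omb$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AT} G. Awanou and G. Tsogtgerel, \emph{On uniqueness of weak solutions to the second boundary value problem for generated prescribed Jacobian equations}, arXiv:2110.03084.

\bibitem{CG} L. A. Caffarelli and C. E. Guti\'errez, \emph{Properties of the solutions of the linearized Monge--Amp\`ere equation}, Amer. J. Math. \textbf{119} (1997), 423--465.

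\bibitem{DM} A. Delalande and Q. M\'erigot, \emph{Quantitative stability of optimal transport maps under variations of the target measure}, Duke Math. J. \textbf{172} (2023), 3321--3357.

\bibitem{DF} G. De Philippis and A. Figalli, \emph{Partial regularity for optimal transport maps}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{121} (2015), 81--112.

\bibitem{EG} L. C. Evans and R. F. Gariepy, ``Measure Theory and Fine Properties of Functions'', CRC Press, Boca Raton, 1992.

\bibitem{GMT} A. Gallou\"et, Q. M\'erigot, and B. Thibert, \emph{A damped Newton algorithm for generated Jacobian equations}, Calc. Var. Partial Differential Equations \textbf{61} (2022), Article 49.

\bibitem{GK} N. Guillen and J. Kitagawa, \emph{Pointwise estimates and regularity in geometric optics and other generated Jacobian equations}, Comm. Pure Appl. Math. \textbf{70} (2017), 1146--1220.

\bibitem{J} Y. Jhaveri, \emph{Partial regularity of solutions to the second boundary value problem for generated Jacobian equations}, arXiv:1609.09680.

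\bibitem{JT1} F. Jiang and N. S. Trudinger, \emph{On Pogorelov estimates in optimal transportation and geometric optics}, Bull. Math. Sci. \textbf{4} (2014), 407--431.

\bibitem{JT2} F. Jiang and N. S. Trudinger, \emph{On the second boundary value problem for Monge--Amp\`ere type equations and geometric optics}, Arch. Ration. Mech. Anal. \textbf{229} (2018), 547--567.

\bibitem{KW} A. Karakhanyan and X.-J. Wang, \emph{On the reflector shape design}, J. Differential Geom. \textbf{84} (2010), 561--610.

\bibitem{KO} S. A. Kochengin and V. I. Oliker, \emph{Determination of reflector surfaces from near-field scattering data}, Inverse Problems \textbf{13} (1997), 363--373.

\bibitem{L} G. Loeper, \emph{On the regularity of solutions of optimal transportation problems}, Acta Math. \textbf{202} (2009), 241--283.

\bibitem{Me} Q. M\'erigot, \emph{Sharp stability of Brenier maps via quantitative regularity of potentials}, preprint.

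\bibitem{Mo} J. Moser, \emph{On Harnack's theorem for elliptic differential equations}, Comm. Pure Appl. Math. \textbf{14} (1961), 577--591.

\bibitem{NS} G. N\"oldeke and L. Samuelson, \emph{The implementation duality}, Econometrica \textbf{86} (2018), 1283--1324.

\bibitem{R1} C. Rankin, \emph{Distinct solutions to generated Jacobian equations cannot intersect}, arXiv:2002.04178.

\bibitem{R2} C. Rankin, \emph{Strict $g$-convexity for generated Jacobian equations with applications to global regularity}, SIAM J. Math. Anal. \textbf{55} (2023), 5685--5714.

\bibitem{T} N. S. Trudinger, \emph{On the local theory of prescribed Jacobian equations}, Discrete Contin. Dyn. Syst. \textbf{34} (2014), 1663--1681.

\bibitem{TW} N. S. Trudinger and X.-J. Wang, \emph{On the second boundary value problem for Monge--Amp\`ere type equations and optimal transportation}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{8} (2009), 143--174.

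\end{thebibliography}
\end{document}
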